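\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MK}{\mathtt{MK}}
\newcommand{\FR}{\mathtt{FR}}
\newcommand{\KFR}{\mathtt{KFR}}
\newcommand{\rd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Argmin}{Argmin}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title[An elementary proof for the $\KFR$ splitting scheme]{An elementary convergence proof for the Kantorovich-Fisher-Rao splitting scheme}
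\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Gallou\"et and Monsaingeon on the convergence of the scheme that alternates Monge-Kantorovich and Fisher-Rao minimizing steps.
We treat both the conditional statement for general energies and the unconditional one for internal energies.
The Taylor expansion that shows consistency of the scheme also yields strong compactness, once it is restricted to the set where the density exceeds its own translate.
No $BV$ estimate, Aubin-Lions lemma or property of the Kantorovich-Fisher-Rao distance is needed.
For internal energies we obtain $L^1$ convergence, locally uniformly in time, on any open set and for any bounded integrable initial density.
\end{abstract}

\maketitle

\section{Introduction}

The Kantorovich-Fisher-Rao distance $\KFR$ of \cite{CPSV,KMV,LMS} compares measures of different masses by combining transport with creation and destruction of mass.
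Formally, the $\KFR$ gradient flow of
\begin{equation}\label{eq:energy}
\F(\rho)=\int_\Omega\Big\{U(\rho)+\Psi\rho+\frac12\rho\,K\star\rho\Big\}
\end{equation}
is the reaction-advection-diffusion equation
\begin{equation}\label{eq:PDE}
\partial_t\rho=\dive(\rho\nabla F'(\rho))-\rho F'(\rho),
\qquad F'(\rho):=U'(\rho)+\Psi+K\star\rho.
\end{equation}
Gallou\"et and Monsaingeon \cite{GM} discretize it by alternating a Jordan-Kinderlehrer-Otto step \cite{JKO} for the Monge-Kantorovich distance $\MK$ with a minimizing step for the Fisher-Rao distance $\FR$.
Their main result has two parts.
For general $\F$ the scheme converges to a weak solution, provided that the nonlinear terms pass to the limit \cite[Theorem 4]{GM}.
For convex nondecreasing internal energies and data in $BV\cap L^\infty$ this proviso is satisfied, and the convergence is strong \cite[Theorem 5 and Proposition 5.2]{GM}.

The difficulty lies in compactness.
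In time, the proof in \cite{GM} relies on the completeness and lower semicontinuity of $\KFR$ and on a refined Arzel\`a-Ascoli theorem.
In space, it relies on the $BV$ estimate of De Philippis, M\'esz\'aros, Santambrogio and Velichkov \cite{DMSV} and on Otto's maximum principle \cite{Otto}.
A compactness theorem for vector fields with varying weights then identifies the flux.

The shortest later proof that we know is due to Gallou\"et, Laborde and Monsaingeon \cite{GLM}, who also allow potentials and different energies in the two steps.
It keeps the $\KFR$ arguments and the maximum principle, and replaces the $BV$ estimate by an $H^1$ bound on the pressure $P(\rho)=\rho U'(\rho)-U(\rho)$ together with the Aubin-Lions theorem of Rossi and Savar\'e \cite{RS}.
It is written for linear and power-law diffusions.
In the generality of \cite{GM} the function $U$ may be affine on intervals, and a bound on the pressure does not control oscillations of $\rho$ within them.
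The unsplit $\KFR$ scheme, studied by Flei{\ss}ner \cite{Fl}, is a different discretization.

Our proof rests on a single formula.
Let $\rho^*$ be obtained from $\mu$ by one $\MK$ step of length $\tau$, with optimal plan $\gamma$.
Then for every Borel set $E$
\begin{equation}\label{eq:idea}
\int_{\{x\in E\}}\phi(y)\,\rd\gamma(x,y)=\int_E\rho^*\big(\phi+\tau\nabla F'(\rho^*)\cdot\nabla\phi\big)+\mathcal O\big(\MK^2(\rho^*,\mu)\big).
\end{equation}
For $E=\R^d$ this is the consistency estimate of \cite{JKO}.
For internal energies we use it a second time, with $E=\{\rho^*>\rho^*(\cdot+h)\}$.
It then shows that the local $L^1$ modulus of continuity of the density increases only by errors whose sum over all steps is $\mathcal O(|h|+\tau)$.
Weak convergence becomes strong convergence by mollification.

None of the results listed above is used, except for the maximum principle, which we prove in a few lines.
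The argument also needs fewer hypotheses: $\Omega$ need not be convex, the initial datum need not be $BV$, and $U$ need only be $\mathcal C^1$.
It does not produce the intermediate $BV$ bound of \cite{GM}.

The closest earlier work on this kind of estimate is by Jacobs, Kim and Tong \cite{JKT}, who proved that the $\MK$ step is an $L^1$ contraction.
The comparison of two transport maps in \eqref{eq:exchange} below is essentially their Lemma 4.1.
They observe that contraction controls translations in $\R^d$, or when the density stays away from the boundary.
They reach bounded smooth domains through a further approximation argument, and treat source terms, for another scheme, in \cite{JKT2}.
Our contribution is to localize their comparison by means of \eqref{eq:idea}, in the spirit of Kruzhkov's local $L^1$ estimates \cite{Kr}, so that the boundary plays no role.
For the conditional theorem we keep the summation argument of \cite{JKO,GM}, and the simplification is the removal of $\KFR$.

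Section~\ref{sec:prel} fixes notation and lists the textbook facts that we use.
Section~\ref{sec:scheme} proves the conditional result, Theorem~\ref{theo:general}.
Section~\ref{sec:compact} proves the unconditional one, Theorem~\ref{theo:internal}, and closes with the dissipation of energy.

\section{Preliminaries}\label{sec:prel}

Let $\Omega\subset\R^d$ be a nonempty open set, possibly unbounded.
A \emph{density} is an integrable Borel function $\rho:\Omega\to[0,\infty)$, extended by zero to $\R^d$, and $|\rho|$ is its mass.
We set
$$
\MK^2(\rho,\mu)=\min_\gamma\int|x-y|^2\,\rd\gamma(x,y)\in[0,\infty],
\qquad
\FR(\rho,\mu)=2\|\sqrt\rho-\sqrt\mu\|_{L^2}.
$$
In the first definition $|\rho|=|\mu|$, and the \emph{plan} $\gamma$ has $x$-marginal $\rho$ and $y$-marginal $\mu$.
The minimum is attained \cite[Theorem 1.7]{San}.
If both masses are at most $m$, the Cauchy-Schwarz inequality gives, for bounded Lipschitz $\phi$,
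\begin{equation}\label{eq:CS}
\Big|\int\phi\,(\rho-\mu)\Big|\le\sqrt m\,\Lip(\phi)\,\MK(\rho,\mu),
\qquad
\|\rho-\mu\|_{L^1}\le\sqrt m\,\FR(\rho,\mu).
\end{equation}
Weak-$\ast$ and narrow convergence refer to test functions in $\mathcal C_0(\R^d)$ and $\mathcal C_b(\R^d)$ respectively.

We write $g_h=g(\cdot+h)$.
Besides basic measure theory and weak compactness, the proofs of the two theorems use the following facts, see \cite{EG}.
A finite concave function on $\R^d$ is continuous, and differentiable almost everywhere.
If $g\in W^{1,1}$, then $\nabla g=0$ a.e.\ on each level set of $g$, and $\nabla g_+=\one_{\{g>0\}}\nabla g$.
Finally, for $g\in W^{1,1}(\Omega)$ and compact $Q\subset\Omega$,
\begin{equation}\label{eq:transl}
\|g-g_h\|_{L^1(Q)}\le|h|\,\|\nabla g\|_{L^1(\Omega)}\qquad\text{if }|h|<\dist(Q,\partial\Omega).
\end{equation}

\section{The splitting scheme}\label{sec:scheme}

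Let $\F$ be given by \eqref{eq:energy}.
Starting from a density $\rho^0$, the scheme of \cite{GM} with time step $\tau>0$ is
\begin{align}
\rho^{n+\frac12}&\in\Argmin_{|\rho|=|\rho^n|}\Big\{\frac1{2\tau}\MK^2(\rho,\rho^n)+\F(\rho)\Big\},\label{eq:MKstep}\\
\rho^{n+1}&\in\Argmin_{\rho}\Big\{\frac1{2\tau}\FR^2(\rho,\rho^{n+\frac12})+\F(\rho)\Big\},\label{eq:FRstep}
\end{align}
where $\rho$ ranges over densities.
In \cite{GM} the domain is convex and second moments are finite.
That setting is included in ours: the boundary of a convex set is negligible, and if $\rho^n$ has a finite second moment, so does every competitor of finite cost in \eqref{eq:MKstep}.

As usual, the flux $\rho\nabla F'(\rho)$ is understood as the distribution
$$
J(\rho):=\nabla P(\rho)+\rho\nabla(\Psi+K\star\rho),\qquad P(r):=rU'(r)-U(r).
$$
In this section we make the standing assumptions of \cite[Section 4]{GM}, where the second one is left implicit.
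\begin{itemize}
\item[(A1)] $\F(\rho^0)<\infty$, $\F$ is bounded from below, and the minimizers in \eqref{eq:MKstep}--\eqref{eq:FRstep} exist.
\item[(A2)] For $\zeta\in\mathcal C_c^\infty(\Omega;\R^d)$ and $\psi\in\mathcal C_c^\infty(\Omega)$, the first variation formulas
$$
\frac{\rd}{\rd\eps}\Big|_{0}\F\big((\id+\eps\zeta)\#\rho\big)=\langle J(\rho),\zeta\rangle,
\qquad
\frac{\rd}{\rd\eps}\Big|_{0}\F(e^{\eps\psi}\rho)=\int_\Omega\rho F'(\rho)\psi
$$
hold at $\rho=\rho^{n+\frac12}$ and at $\rho=\rho^{n+1}$ respectively.
\end{itemize}
Both will be proved for internal energies in Lemma~\ref{lem:wellposed}.

Set $\tilde\rho^\tau(t)=\rho^{n+\frac12}$ and $\rho^\tau(t)=\rho^{n+1}$ for $t\in(n\tau,(n+1)\tau]$, and let both curves equal $\rho^0$ at $t=0$.
Estimates are stated for times in a bounded interval $[0,T]$, and constants $C$ may depend on $T$ but not on $\tau\le1$.
Write
$$
a_n=\MK(\rho^{n+\frac12},\rho^n),\qquad b_n=\FR(\rho^{n+1},\rho^{n+\frac12}).
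$$
Comparing each minimizer with its predecessor gives $a_n^2+b_n^2\le2\tau(\F(\rho^n)-\F(\rho^{n+1}))$.
Hence
\begin{equation}\label{eq:sum}
\sum_{n\ge0}(a_n^2+b_n^2)\le C\tau,
\qquad
\sum_{k\le n<l}(a_n+b_n)\le C\sqrt{(l-k)\tau}.
\end{equation}

\begin{lem}\label{lem:weak}
We have $\|\rho^\tau(t)-\tilde\rho^\tau(t)\|_{L^1}\le C\sqrt\tau$.
Every sequence $\tau\to0$ has a subsequence along which
$$
\rho^\tau(t_\tau),\ \tilde\rho^\tau(t_\tau)\to\rho(t)\quad\text{weakly-$\ast$ whenever }t_\tau\to t\ge0,
$$
where $\rho$ is a narrowly continuous curve of finite nonnegative measures with $\rho(0)=\rho^0$.
\end{lem}

\begin{proof}
The triangle inequality in $L^2$ gives $\sqrt{|\rho^{n+1}|}\le\sqrt{|\rho^n|}+b_n/2$, so the masses are bounded on $[0,T]$.
Then \eqref{eq:CS} and \eqref{eq:sum} give the first claim, and also
$$
\Big|\int\phi\,\big(\rho^\tau(t)-\rho^\tau(s)\big)\Big|\le C\big(\|\phi\|_\infty+\Lip(\phi)\big)\sqrt{|t-s|+\tau}.
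$$
Extract a subsequence that converges weakly-$\ast$ at all rational times.
By this inequality with $\phi\in\mathcal C^1_c(\R^d)$, it converges at every $t$, and $t$ may be replaced by $t_\tau$.
The limit satisfies the same inequality with $\tau=0$, for compactly supported $\phi$ and then, by cutting off, for all bounded Lipschitz $\phi$.
It is therefore narrowly continuous.
\end{proof}

When discussing a single substep we write $\mu$ for its input and $\rho^*$ for the minimizer.

\subsection{The transport substep}

\begin{lem}\label{lem:MK}
Let $\gamma$ be an optimal plan for $a:=\MK(\rho^*,\mu)$.
Then $J=J(\rho^*)$ is a function, with
\begin{equation}\label{eq:flux}
\tau\|J\|_{L^1}\le|\mu|^{1/2}a,\qquad\tau\|J\|_{L^2}\le\|\rho^*\|_\infty^{1/2}a.
\end{equation}
For every Borel set $E\subset\R^d$ and every $\phi\in\mathcal C^2_b(\R^d)$,
\begin{equation}\label{eq:key}
\Big|\int\one_E(x)\phi(y)\,\rd\gamma-\int_{E\cap\Omega}\big(\rho^*\phi+\tau J\cdot\nabla\phi\big)\Big|\le\frac12\|D^2\phi\|_\infty\,a^2.
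\end{equation}
\end{lem}

\begin{proof}
For $\zeta\in\mathcal C_c^\infty(\Omega;\R^d)$ and small $\eps$, the map $\id+\eps\zeta$ is a diffeomorphism of $\Omega$.
Thus
$$
\eps\mapsto\frac1{2\tau}\int|x+\eps\zeta(x)-y|^2\,\rd\gamma+\F\big((\id+\eps\zeta)\#\rho^*\big)
$$
is minimal at $\eps=0$, and (A2) gives
$$
\tau\langle J,\zeta\rangle=\int(y-x)\cdot\zeta(x)\,\rd\gamma.
$$
The right-hand side is the integral of $\zeta$ against a finite vector measure, absolutely continuous with respect to $\rho^*$.
So $J\in L^1(\Omega)$, and the identity holds for all bounded Borel $\zeta$.
Its right-hand side is at most $a\|\zeta\|_{L^2(\rd\rho^*)}$, which gives \eqref{eq:flux}.
For \eqref{eq:key}, take $\zeta=\one_E\nabla\phi$ and expand $\phi(y)$ around $x$.
\end{proof}

\subsection{The reaction substep}

Set $R(\rho^*,\mu)=\frac12\sqrt{\rho^*}(\sqrt{\rho^*}+\sqrt\mu)F'(\rho^*)$, with the value $0$ where $\rho^*=0$.

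\begin{lem}\label{lem:FR}
We have $\|\rho^*-\mu+\tau R(\rho^*,\mu)\|_{L^1}\le\frac14\FR^2(\rho^*,\mu)$.
\end{lem}

\begin{proof}
Differentiating along $e^{\eps\psi}\rho^*$ gives $\sqrt{\rho^*}-\sqrt\mu=-\frac\tau2\sqrt{\rho^*}F'(\rho^*)$ a.e.\ on $\{\rho^*>0\}$.
Multiplying by $\sqrt{\rho^*}+\sqrt\mu$ shows that the function to be estimated vanishes there.
On $\{\rho^*=0\}$ its absolute value is $\mu=(\sqrt{\rho^*}-\sqrt\mu)^2$.
\end{proof}

\subsection{Passage to the limit}

Write $J^\tau=J(\tilde\rho^\tau)$ and $R^\tau=R(\rho^\tau,\tilde\rho^\tau)$.
The following is \cite[Theorem 4]{GM}.

\begin{theo}\label{theo:general}
Assume \textup{(A1)--(A2)}, let $\rho^\tau,\tilde\rho^\tau,\rho$ be as in Lemma~\ref{lem:weak}, and suppose that
\begin{equation}\label{eq:assumption}
J^\tau\rightharpoonup J(\rho),\qquad R^\tau\rightharpoonup\rho F'(\rho)\qquad\text{weakly in }L^1_{\mathrm{loc}}((0,\infty)\times\Omega).
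\end{equation}
Then $\rho$ is a nonnegative weak solution of \eqref{eq:PDE} with initial datum $\rho^0$.
That is, $\rho(t)\to\rho^0$ narrowly as $t\to0$, and for all $0<t_1\le t_2$ and $\phi\in\mathcal C_c^\infty(\Omega)$
\begin{equation}\label{eq:weak}
\int_\Omega\phi\,\big(\rho(t_2)-\rho(t_1)\big)+\int_{t_1}^{t_2}\!\!\int_\Omega\big(J(\rho)\cdot\nabla\phi+\rho F'(\rho)\phi\big)=0.
\end{equation}
\end{theo}

\begin{proof}
Let $T_i=\tau\lceil t_i/\tau\rceil$.
Add \eqref{eq:key}, with $E=\R^d$, and Lemma~\ref{lem:FR} over the steps between $T_1$ and $T_2$.
By \eqref{eq:sum} we get, for all $0\le t_1\le t_2$ and $\phi\in\mathcal C_b^2(\R^d)$,
\begin{equation}\label{eq:discrete}
\Big|\int_\Omega\phi\,\big(\rho^\tau(t_2)-\rho^\tau(t_1)\big)+\int_{T_1}^{T_2}\!\!\int_\Omega\big(J^\tau\cdot\nabla\phi+R^\tau\phi\big)\Big|\le C\tau\|\phi\|_{\mathcal C^2}.
\end{equation}
Take $t_1>0$ and $\phi\in\mathcal C_c^\infty(\Omega)$, and let $\tau\to0$.
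Weakly convergent sequences in $L^1$ are equi-integrable, so $T_i$ may be replaced by $t_i$, and \eqref{eq:weak} follows.
The initial condition is part of Lemma~\ref{lem:weak}.
\end{proof}

\section{Compactness for internal energies}\label{sec:compact}

In place of (A1)--(A2) we now assume only that
\begin{equation}\label{H}\tag{H}
\begin{cases}
\Psi=K=0,\\
U\in\mathcal C^1([0,\infty))\text{ is convex and nondecreasing, with }U(0)=0,\\
\rho^0\text{ is a density with }M:=\|\rho^0\|_\infty<\infty.
\end{cases}
\end{equation}
This is implied by the hypotheses of \cite[Section 5]{GM}.
By convexity, $U(r)$ and $P(r)$ lie between $0$ and $rU'(r)$, and
\begin{equation}\label{eq:P}
s\,\big(U'(r)-U'(s)\big)\le P(r)-P(s)\le r\,\big(U'(r)-U'(s)\big)\qquad\text{for }0\le s\le r.
\end{equation}
In particular $P$ is nondecreasing, $\F\ge0$, and $\F$ is finite on bounded densities.

\subsection{Estimates for a single step}

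Let $c(x,y)=|x-y|^2/2\tau$.
In the transport step, each particle goes to the place that is cheapest for it.
This optimality condition is well known, see \cite[Chapter 7]{San} and \cite{BC,JKT}.
We prove it directly, without duality.

\begin{lem}\label{lem:prox}
Let $\mu\le M$ be a density, $\rho^*$ a minimizer of the transport step with input $\mu$, and $\gamma$ an optimal plan.
There are a Borel function $p:\R^d\to[0,\infty]$, equal to $U'(\rho^*)$ on a subset of full measure of $\Omega$ and to $+\infty$ elsewhere, and a Borel map $S$, such that $\gamma=(S,\id)\#\mu$ and
\begin{equation}\label{eq:prox}
S(y)\text{ is the unique minimizer of }p+c(\cdot,y)\text{ on }\R^d,\qquad\text{for $\mu$-a.e. }y.
\end{equation}
Moreover $\rho^*\le M$ almost everywhere.
\end{lem}

\begin{proof}
Let $q(y)=\essinf_{z\in\Omega}\{U'(\rho^*(z))+c(z,y)\}$ for $y\in\R^d$.
Since $q(y)-|y|^2/2\tau$ is finite and concave, $q$ is continuous and differentiable a.e.
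For a.e.\ $z\in\Omega$ we have $U'(\rho^*(z))+c(z,y)\ge q(y)$ for all rational $y$, hence for all $y$.
Put $p=U'(\rho^*)$ at these points $z$, and $p=+\infty$ elsewhere.
Then
\begin{equation}\label{eq:pq}
p(z)+c(z,y)\ge q(y)\qquad\text{for all }z,y\in\R^d.
\end{equation}
If equality holds and $q$ is differentiable at $y$, then both sides have the same gradient in $y$, so that $z=S(y):=y-\tau\nabla q(y)$.
As $\mu$ is absolutely continuous, the first assertions will follow if \eqref{eq:pq} is an equality $\gamma$-a.e.

Let $\Omega_k=\{x\in\Omega:|x|+\rho^*(x)\le k\}$, and take Borel sets $A\subset\Omega_k\times\Omega_k$ and $B\subset\Omega_k$.
We redirect to $B$ a small part of the mass carried by $A$.
With $\beta$ the $y$-marginal of $\one_A\gamma$, set
$$
\gamma_\eps=\gamma+\eps\big(\one_B\,\rd x\otimes\beta-|B|\,\one_A\gamma\big).
$$
For small $\eps\ge0$ this is a nonnegative measure with $y$-marginal $\mu$.
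Its $x$-marginal is $\rho^*+\eps\xi$, with $\xi$ bounded and vanishing outside $\Omega_k$.
The quantity $\int c\,\rd\gamma_\eps+\F(\rho^*+\eps\xi)$ is minimal at $\eps=0$, so its right derivative is nonnegative:
$$
\int_A\int_B\big[p(z)+c(z,y)-p(x)-c(x,y)\big]\,\rd z\,\rd\gamma(x,y)\ge0.
$$
Since $A$, $B$ and $k$ are arbitrary, the bracket is nonnegative $\gamma\otimes\rd z$-a.e.
By Fubini's theorem $p(x)+c(x,y)\le q(y)$ for $\gamma$-a.e.\ $(x,y)$, as required.

Finally let $E=\{\rho^*>M\}$.
For $\mu$-a.e.\ $y\notin E$ we have $S(y)\notin E$, since otherwise $p(y)\le p(S(y))$ and $y$ would be a better choice than $S(y)$ in \eqref{eq:prox}.
Hence $\int_E\rho^*=\int_{S^{-1}(E)}\mu\le\int_E\mu$.
But $\rho^*>\mu$ on $E$, so $E$ is negligible.
\end{proof}

\begin{lem}\label{lem:wellposed}
Assumptions \textup{(A1)--(A2)} hold for every $\tau>0$.
Any solution of the scheme satisfies, for each $h\in\R^d$ and almost everywhere,
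\begin{equation}\label{eq:reaction}
\rho^{n+1}\le\rho^{n+\frac12}\le M,\qquad
\big|\rho^{n+1}-\rho^{n+1}_h\big|\le\big|\rho^{n+\frac12}-\rho^{n+\frac12}_h\big|.
\end{equation}
\end{lem}

\begin{proof}
By induction it suffices to consider an input $\mu\le M$.

\emph{Transport.}
Since $U$ need not be superlinear, first replace it by $U(r)+(r-M)_+^2$, which also satisfies \eqref{H}.
A minimizing sequence is then bounded in $L^2$, and its optimal plans are tight because they have bounded cost and a fixed marginal.
Both terms of the functional are weakly lower semicontinuous, so there is a minimizer $\rho^*$.
Lemma~\ref{lem:prox} gives $\rho^*\le M$, so the corresponding $p$ equals $U'(\rho^*)$ a.e.\ in $\Omega$.
For any competitor $\rho$, \eqref{eq:prox} and the convexity of $U$ give
$$
\frac1{2\tau}\big(\MK^2(\rho^*,\mu)-\MK^2(\rho,\mu)\big)\le\int_\Omega p\,(\rho-\rho^*)\le\F(\rho)-\F(\rho^*).
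$$
Thus $\rho^*$ solves the original problem.
All minimizers are bounded by $M$, by Lemma~\ref{lem:prox}.

\emph{Reaction.}
In the variable $s=\sqrt{\rho(x)}$ one minimizes, at each point, the strictly convex function $\frac2\tau(s-\sqrt\mu)^2+U(s^2)$.
The minimizer is given by
$$
\mu=\rho^*\Big(1+\frac\tau2U'(\rho^*)\Big)^2=:\rho^*+f(\rho^*).
$$
The function $f$ is nonnegative and nondecreasing, which gives \eqref{eq:reaction}.

\emph{First variations.}
With $j_\eps=\det(I+\eps D\zeta)$ we have $\F((\id+\eps\zeta)\#\rho)=\int U(\rho/j_\eps)j_\eps$.
For bounded $\rho$ we may differentiate under the integral, and the derivative at $0$ is $-\int P(\rho)\dive\zeta$.
The second formula in (A2) follows in the same way.
\end{proof}

All of Section~\ref{sec:scheme} is now available, with $J(\rho)=\nabla P(\rho)$.
We come to the main estimate.
Fix $\chi\in\mathcal C_c^\infty(\Omega)$ with $0\le\chi\le1$, and set
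$$
\omega_h(\rho)=\int\chi\,|\rho-\rho_h|\qquad\text{for }|h|<\dist(\supp\chi,\partial\Omega).
$$

\begin{prop}\label{prop:translation}
In a transport step with input $\mu\le M$ and $a=\MK(\rho^*,\mu)$,
$$
\omega_h(\rho^*)\le\omega_h(\mu)+2\|\Delta\chi\|_\infty|\mu|^{1/2}\,|h|\,a+2\|D^2\chi\|_\infty\,a^2.
$$
\end{prop}

\begin{proof}
The translate $\rho_h^*$ solves the transport step in $\Omega-h$ with input $\mu_h$.
It satisfies \eqref{eq:prox} with $p_h$ and $S'(y):=S(y+h)-h$.
Let
$$
E=\{p>p_h\}\cup\{p=p_h,\ \rho^*>\rho_h^*\}\subset\R^d.
$$
Then $p\ge p_h$ on $E$, and $p\le p_h$ outside $E$.
Since $U'$ is nondecreasing, $E$ coincides with $\{\rho^*>\rho^*_h\}$ a.e.\ in $\Omega\cap(\Omega-h)$, an open set containing $\supp\chi$.

Take $y$ at which \eqref{eq:prox} holds for both problems, and put $x=S(y)$, $x'=S'(y)$.
If $x\in E$, then $x'\in E$.
Indeed, otherwise $x\ne x'$, and we would have
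\begin{equation}\label{eq:exchange}
\begin{aligned}
p(x)+c(x,y)&<p(x')+c(x',y)\le p_h(x')+c(x',y)\\
&\le p_h(x)+c(x,y)\le p(x)+c(x,y).
\end{aligned}
\end{equation}
It follows that
$$
\one_E(S)\,\mu-\one_E(S')\,\mu_h\le(\mu-\mu_h)_+\qquad\text{a.e.},
$$
this inequality being trivial where $\mu$ or $\mu_h$ vanishes.
Integrate it against $\chi$, and apply \eqref{eq:key} to each of the two terms on the left.
With $g=P(\rho^*)-P(\rho_h^*)$ we obtain
$$
\int\chi\,(\rho^*-\rho^*_h)_++\tau\int_E\nabla g\cdot\nabla\chi\le\int\chi\,(\mu-\mu_h)_++\|D^2\chi\|_\infty\,a^2.
$$
Since $P$ is nondecreasing, $\{g>0\}\subset E\subset\{g\ge0\}$ a.e.\ in $\Omega\cap(\Omega-h)$, so $\one_E\nabla g=\nabla g_+$ there.
Integrating by parts and using \eqref{eq:transl} and \eqref{eq:flux}, we find
$$
\Big|\tau\int_E\nabla g\cdot\nabla\chi\Big|=\Big|\tau\int g_+\Delta\chi\Big|
\le\|\Delta\chi\|_\infty|h|\,\tau\|\nabla P(\rho^*)\|_{L^1(\Omega)}\le\|\Delta\chi\|_\infty|\mu|^{1/2}|h|\,a.
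$$
Exchange the roles of the two problems and add the resulting inequalities.
\end{proof}

\subsection{Strong convergence and dissipation of energy}

\begin{prop}\label{prop:strong}
Along the subsequence of Lemma~\ref{lem:weak}, $\rho^\tau(t)$ and $\tilde\rho^\tau(t)$ converge to $\rho(t)$ in $L^1(\Omega)$, locally uniformly in $t\ge0$.
Moreover $\rho\in\mathcal C([0,\infty);L^1(\Omega))$ and $0\le\rho\le M$.
\end{prop}

\begin{proof}
By \eqref{eq:reaction} the reaction step does not increase $\omega_h$.
Summing Proposition~\ref{prop:translation} with the help of \eqref{eq:sum} therefore gives
\begin{equation}\label{eq:modulus}
\omega_h(\rho^\tau(t))\le\|\rho^0-\rho^0_h\|_{L^1}+C_\chi(|h|+\tau),\qquad t\le T.
\end{equation}
Let $t_\tau\to t$, and write $v^\tau=\rho^\tau(t_\tau)$ and $v=\rho(t)$.
Since $v^\tau\le M\one_\Omega$, the weak-$\ast$ limit $v$ is a density with $v\le M$.
Let $\eta_\delta$ be a standard mollifier supported in the ball of radius $\delta$.
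By weak-$\ast$ convergence, $\eta_\delta\star v^\tau\to\eta_\delta\star v$ pointwise and boundedly.
Also $\int\chi|v^\tau-\eta_\delta\star v^\tau|\le\sup_{|h|\le\delta}\omega_h(v^\tau)$.
So for small $\delta$, \eqref{eq:modulus} yields
$$
\limsup_{\tau\to0}\int\chi\,|v^\tau-v|\le\sup_{|h|\le\delta}\|\rho^0-\rho^0_h\|_{L^1}+C_\chi\delta+\|\eta_\delta\star v-v\|_{L^1}.
$$
The right-hand side tends to $0$ with $\delta$.
As $\chi$ is arbitrary and $v^\tau,v\le M$, we get $v^\tau\to v$ in $L^1$ on every bounded subset of $\Omega$.

To control the tails, let $\theta_L(x)=\min\{1,|x|/L\}$.
The reaction step does not increase $\int\theta_L\rho$, and by \eqref{eq:CS} the transport step increases it by at most $Ca_n/L$.
Hence
$$
\int_{\{|x|>L\}}v^\tau\le\int\theta_L\rho^0+\frac CL,
$$
which tends to $0$ as $L\to\infty$, uniformly in $\tau$.

We have shown that $\rho^\tau(t_\tau)\to\rho(t)$ in $L^1(\Omega)$ whenever $t_\tau\to t$.
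This property is equivalent to locally uniform convergence to a continuous limit.
The claim for $\tilde\rho^\tau$ follows from the first estimate of Lemma~\ref{lem:weak}.
\end{proof}

The next statement contains Theorem 5 and Propositions 5.2 and 5.3 of \cite{GM}.

\begin{theo}\label{theo:internal}
Let $\Omega\subset\R^d$ be open and assume \eqref{H}.
The scheme \eqref{eq:MKstep}--\eqref{eq:FRstep} has a solution for every $\tau>0$.
For any choice of solutions, every sequence $\tau\to0$ has a subsequence along which $\rho^\tau$ and $\tilde\rho^\tau$ converge in $L^1(\Omega)$, locally uniformly in time, to a weak solution $\rho$ of \eqref{eq:PDE} with initial datum $\rho^0$.

Moreover \eqref{eq:assumption} holds, $\nabla P(\rho)\in L^2((0,\infty)\times\Omega)$, and $\rho$ satisfies the no-flux boundary condition, in the sense that \eqref{eq:weak} holds for all $0\le t_1\le t_2$ and $\phi\in\R+\mathcal C_c^\infty(\R^d)$.
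\end{theo}

\begin{proof}
Existence is Lemma~\ref{lem:wellposed}, and convergence is Proposition~\ref{prop:strong}.
Both $R^\tau$ and $P(\tilde\rho^\tau)$ are continuous functions of $(\rho^\tau,\tilde\rho^\tau)$.
They lie between $0$ and $U'(M)\tilde\rho^\tau$, which converges in $L^1((0,T)\times\Omega)$.
By dominated convergence,
$$
R^\tau\to\rho U'(\rho),\qquad P(\tilde\rho^\tau)\to P(\rho)\qquad\text{in }L^1((0,T)\times\Omega).
$$
Thus $J^\tau=\nabla P(\tilde\rho^\tau)\to\nabla P(\rho)$ in distributions.
This convergence is also weak in $L^2((0,\infty)\times\Omega)$, because \eqref{eq:flux} and \eqref{eq:sum} give
$$
\int_0^\infty\|J^\tau\|_{L^2}^2\,\rd t\le\frac M\tau\sum_{n\ge0}a_n^2\le C.
$$
This proves \eqref{eq:assumption}, so Theorem~\ref{theo:general} applies.
The same convergences let us pass to the limit in \eqref{eq:discrete} for all $t_1\ge0$ and $\phi\in\R+\mathcal C_c^\infty(\R^d)$.
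\end{proof}

The convergence proof is now complete.
We add the energy dissipation inequality, which \cite[Proposition 5.4]{GM} obtains under the additional assumption of displacement convexity.
The classical chain rule argument of Alt and Luckhaus \cite{AL} gives equality without that assumption.

\begin{prop}\label{prop:EDE}
If $\Omega$ is convex, the solution in Theorem~\ref{theo:internal} satisfies, for all $0\le t_1\le t_2$,
$$
\F(\rho(t_2))+\int_{t_1}^{t_2}\!\!\int_\Omega\big(|\nabla U'(\rho)|^2+|U'(\rho)|^2\big)\,\rd\rho\,\rd t=\F(\rho(t_1)),
$$
where, as in \cite{GM}, $\nabla U'(\rho)$ means $\nabla P(\rho)/\rho$ on $\{\rho>0\}$.
\end{prop}

\begin{proof}
A convex open set has the segment property, so restrictions of functions in $\mathcal C_c^\infty(\R^d)$ are dense in $H^1(\Omega)$ \cite[Theorem 3.22]{AF}.
Hence \eqref{eq:weak} holds for $\phi\in V:=\R+H^1(\Omega)$.
Write
$$
\Lambda_s(\phi)=\int_\Omega\big(\nabla P(\rho(s))\cdot\nabla\phi+\rho(s)U'(\rho(s))\phi\big),\qquad\text{so that }\Lambda\in L^2(0,T;V^*).
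$$
Fix $\delta>0$, and set $U_\delta(r)=\int_0^rU'(\max\{s,\delta\})\,\rd s$, $u=U_\delta'(\rho)$ and $e(t)=\int_\Omega U_\delta(\rho(t))$.
The function $e$ is continuous by Proposition~\ref{prop:strong}.
By \eqref{eq:P} we have $U_\delta'=G\circ P$ for a $\delta^{-1}$-Lipschitz function $G$, and $G'(P(r))=\one_{\{r>\delta\}}/r$ except for countably many values of $P(r)$.
The Sobolev chain rule gives $u\in L^2(0,T;V)$ and $\nabla u=\one_{\{\rho>\delta\}}\nabla P(\rho)/\rho$.

For $\sigma>0$ and a.e.\ $t$, the convexity of $U_\delta$ and \eqref{eq:weak} give
$$
\frac1\sigma\int_t^{t+\sigma}\Lambda_s(u(t+\sigma))\,\rd s\le\frac{e(t)-e(t+\sigma)}\sigma\le\frac1\sigma\int_t^{t+\sigma}\Lambda_s(u(t))\,\rd s.
$$
Integrate over $(t_1,t_2)$ and let $\sigma\to0$.
By continuity of translations in $L^2$, both outer terms tend to $\int_{t_1}^{t_2}\Lambda_t(u(t))\,\rd t$.
Therefore
$$
e(t_1)-e(t_2)=\int_{t_1}^{t_2}\!\!\int_\Omega\Big(\one_{\{\rho>\delta\}}\frac{|\nabla P(\rho)|^2}\rho+\rho\,U'(\rho)U_\delta'(\rho)\Big).
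$$
Now let $\delta\to0$, using monotone convergence for the gradient term and dominated convergence for the others.
\end{proof}

\begin{rmk}
The $\KFR$ regularity of this solution can be read off afterwards.
By definition, $\KFR^2$ is the least action $\int_0^1\int(|\mathbf v|^2+r^2)\,\rd\rho\,\rd t$ among solutions of $\partial_t\rho+\dive(\rho\mathbf v)=\rho r$ with given endpoints.
Rescaling $[t_1,t_2]$ to $[0,1]$ in Proposition~\ref{prop:EDE} gives $\KFR^2(\rho(t_1),\rho(t_2))\le(t_2-t_1)\F(\rho^0)$.
\end{rmk}

\end{document}
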